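# Signed circuit covers of length at most 59m/27

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every flow-admissible signed graph with $m$ edges has a signed circuit cover of length at most $\frac{59}{27}m<2.186\,m$. The best previous bound, due to Wu and Ye, was $\frac{19}{6}m\approx 3.167\,m$. The proof has two parts. First, the edges of a flow-admissible signed graph can be covered by edge-disjoint signed circuits together with the support of one $\mathbb Z_3$-flow. Second, the support of a $\mathbb Z_3$-flow has a signed circuit cover of length at most $\frac{16}{9}$ times its size.

## 1. Introduction

A *signed graph* is a finite graph, with loops and parallel edges allowed, whose edges are labelled positive or negative. A cycle is *negative* if it has an odd number of negative edges, and *positive* otherwise. A *barbell* is either a union of two edge-disjoint negative cycles with exactly one common vertex, or a union of two vertex-disjoint negative cycles and a path that joins them and meets them only at its ends. A *signed circuit* is a positive cycle or a barbell.

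A *signed circuit cover* is a multiset of signed circuits whose union contains every edge. Its *length* is the sum of the numbers of edges of its members. A signed graph $G$ has such a cover if and only if it is *flow-admissible*, that is, has a nowhere-zero integer flow [1]. We write $\operatorname{scc}(G)$ for the minimum length of a cover, and $m=|E(G)|$.

### Previous results

The following bounds $\operatorname{scc}(G)\le cm$ are known for flow-admissible signed graphs.

| Class | $c$ | Authors |
|---|---|---|
| all | $11$ | Máčajová, Raspaud, Rollová, Škoviera [10] |
| all | $14/3$ | Cheng, Lu, Luo, Zhang [4] |
| all | $25/6$ | Chen, Fan [3] |
| all | $11/3$ | Kaiser, Lukoťka, Máčajová, Rollová [9] |
| all | $19/6$ | Wu, Ye [13] |
| 2-edge-connected, cubic | $26/9$ | Wu, Ye [12] |
| 2-edge-connected, even negativeness | $8/3$ | Wu, Ye [13] |
| 3-edge-colourable, cubic | $20/9$ | Xu, Li, Hou [14] |

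To my knowledge, $19/6$ is the best general constant to date. A signed Petersen graph shows that no constant below $5/3$ is possible [10].

### New results

**Theorem A.** *Every flow-admissible signed graph $G$ satisfies*
$$\operatorname{scc}(G)\le \tfrac{59}{27}\,m.$$
*If $G$ is simple and cubic, then $\operatorname{scc}(G)\le \frac{25}{12}m$.*

Since $59/27<20/9$, the general bound improves every constant in the table, including those for special classes. Wu and Ye [13] ask whether $\operatorname{scc}(G)\le 2m$ always holds. We do not settle that question.

Theorem A follows from the next two theorems.

**Theorem B.** *Every flow-admissible signed graph has a family $\mathcal D$ of pairwise edge-disjoint signed circuits and a $\mathbb Z_3$-flow that is nonzero on every edge not covered by $\mathcal D$.*

**Theorem C.** *If a signed graph $K$ has a nowhere-zero $\mathbb Z_3$-flow, then $\operatorname{scc}(K)\le\frac{16}{9}|E(K)|$.*

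The plan of covering some circuits and then shifting a $\mathbb Z_3$-flow along them comes from the use of 6-flows for cycle covers of ordinary graphs, as in Fan [8]. Other borrowed ideas are credited where they are used.

## 2. Preliminaries

Subgraphs *meet* if they share a vertex. A signed graph is *balanced* if it has no negative cycle. Each loop counts as a block. By *2-connected* we mean loopless, connected, with at least two vertices and no cut vertex.

An *orientation* gives each end of each edge a sign $\pm1$. The two ends of a positive edge get opposite signs, and those of a negative edge get equal signs. Let $a_e\in\mathbb Z^V$ be the vector whose entry at $v$ is the sum of the signs of the ends of $e$ at $v$. Reversing $e$ negates $a_e$.

The *boundary* of a function $f$ on a set of edges is $\sum_e f(e)a_e$. A *flow* is a function with boundary zero. By taking a generic integer combination of flows, a signed graph is flow-admissible as soon as each edge lies in the support of some integer flow.

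We use the following standard facts.

* **(F1)** Switching at a vertex negates the signs of all edge ends there. It preserves flows and the signs of cycles. A balanced graph can be switched to have only positive edges. Hence, on a balanced graph, a boundary cannot be nonzero at exactly one vertex.
* **(F2)** Each signed circuit $C$ is the support of an integer flow with values in $\{0,\pm1,\pm2\}$, and hence of a $\mathbb Z_3$-flow $g_C$. A negative cycle is not the support of a $\mathbb Z_3$-flow. No signed circuit properly contains another.
* **(F3)** If $H$ is connected and unbalanced, then the vectors $a_e$, $e\in E(H)$, span $\mathbb Z_3^{V(H)}$.

In Section 4 only, auxiliary graphs may also have *half-edges*. A half-edge $e$ has just one end, so $a_e$ has a single nonzero entry, equal to $\pm1$. In the definitions of signed circuits and lollipops it counts as a negative cycle of length one. Over $\mathbb Z_3$ it behaves exactly like a negative loop. We write $\delta(S)$ for the set of edges with exactly one end in $S$, including the half-edges at vertices of $S$.

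A *lollipop at $v$* is a negative cycle together with a path, possibly trivial, that starts at $v$ and meets the cycle exactly in its last vertex. Two edge-disjoint lollipops at $v$ with no other common vertex form a barbell.

**Splicing.** Let $G_1,G_2$ be edge-disjoint graphs whose only common vertex is $v$. For $j=1,2$, let $h_j$ be a new negative loop or half-edge at $v$, and let $C_j$ be a signed circuit of $G_j+h_j$ containing $h_j$. Then $C_j-h_j$ is a lollipop at $v$. So $(C_1-h_1)\cup(C_2-h_2)$ is a barbell, called the *splice* of $C_1$ and $C_2$.

We use three known theorems. The first is a rooted form of Seymour's 6-flow theorem.

**Theorem 2.1** (DeVos and Nurse [6, Theorem 2]). *Let $\Gamma$ be a connected bridgeless unsigned digraph and let $u\in V(\Gamma)$. There are a $\mathbb Z_2$-flow $f_2$ and a $\mathbb Z_3$-flow $f_3$ whose supports cover $E(\Gamma)$, such that $f_2$ vanishes on all edges incident with $u$.*

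**Theorem 2.2** (DeVos, Li, Lu, Luo, Zhang and Zhang [5, Theorem 1.3]). *Every flow-admissible signed graph has a $\mathbb Z_2$-flow $f_2$ and a $\mathbb Z_3$-flow $f_3$ whose supports cover all edges, such that $\operatorname{supp}f_2$ contains an even number of negative edges.*

**Theorem 2.3** (Edmonds and Johnson [7]; see [11, Chapter 36]). *Consider an oriented signed graph $(V,E)$, half-edges allowed, and let $b\in\mathbb Z^V$. The convex hull of $\{x\in\{0,1\}^E:\sum_e x_ea_e=b\}$ consists of those $x\in[0,1]^E$ that satisfy $\sum_e x_ea_e=b$ and*
$$\sum_{e\in\delta(S)\setminus F}x_e+\sum_{e\in F}(1-x_e)\ge1 \tag{1}$$
*for all $S\subseteq V$ and $F\subseteq\delta(S)$ with $|F|+\sum_{v\in S}b_v$ odd.*

## 3. Proof of Theorem B

Call $(\mathcal D,f)$ a *good pair* if $\mathcal D$ is a family of pairwise edge-disjoint signed circuits and $f$ is a $\mathbb Z_3$-flow that is nonzero outside $E(\mathcal D)$. We first show that it is enough to find edge-disjoint barbells meeting the negative cycles.

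**Lemma 3.1.** *Let $G$ be connected and flow-admissible. Let $\mathcal B$ be a nonempty family of edge-disjoint barbells whose union meets every negative cycle that is not a loop. Then $G$ has a good pair $(\mathcal D,f)$ in which $\mathcal D$ consists of $\mathcal B$ and some positive cycles.*

*Proof.* Let $X$ be the set of vertices of the barbells. Switch so that all non-loop edges of $G-X$ are positive.

Form an unsigned graph $\Gamma$ as follows. Delete the edges with both ends in $X$, identify $X$ to one vertex $u$, and replace each negative loop at a vertex $v\notin X$ by an edge $vu$. Orient $\Gamma$ so that, on $V(G)\setminus X$, the incidence vector of $e$ is $-a_e/2$ if $e$ was a negative loop, and $a_e$ otherwise.

The graph $\Gamma$ is connected. Take a nowhere-zero integer flow of $G$ and multiply its values on negative loops by $-2$. The result satisfies conservation in $\Gamma$ at every vertex other than $u$, and hence also at $u$. So $\Gamma$ is bridgeless.

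Take $f_2,f_3$ from Theorem 2.1. The support of $f_2$ is an even subgraph of $G-X$ with only positive edges. Decompose it into cycles and add them to $\mathcal B$ to obtain $\mathcal D$.

Extend $f_3$ to $G$ by giving the deleted edges the value $1$. Since $-2\equiv1\pmod 3$, its boundary in $G$ vanishes outside $X$. By (F3), we can cancel this boundary by changing values only on $E(\mathcal B)$. The resulting flow is nonzero outside $E(\mathcal D)$. ∎

A greedy procedure finds such barbells, except that one lollipop may be left over.

**Lemma 3.2.** *Let $V(G)$ be the disjoint union of $U_0$ and $S$, where $G[U_0]$ is balanced and $G[S]$ is connected, and let $s\in S$. Then $G$ has a family of edge-disjoint subgraphs, consisting of barbells and at most one lollipop at $s$, whose union meets every negative cycle. We may also require the family to use one prescribed negative loop $h$.*

*Proof.* Root a spanning tree of $G[S]$ at $s$, and process its vertices with children before parents. At each stage let $P$ consist of $U_0$ and the processed vertices. We maintain a family of edge-disjoint subgraphs of $G[P]$, consisting of barbells and *pending* lollipops, with two properties:

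1. The pending lollipops are pairwise vertex-disjoint. Each is a lollipop at a processed vertex that has no processed parent.
2. The set $U$ of vertices of $P$ lying in no member of the family induces a balanced graph.

Initially the family is empty.

To process $v$, extend each pending lollipop at a child of $v$ along the tree edge to $v$. If $h$ is at $v$, add $h$ as another lollipop at $v$. If there is still no lollipop at $v$ and $G[U\cup\{v\}]$ is unbalanced, add a negative cycle of this graph. That cycle contains $v$, so it is a lollipop at $v$.

The lollipops now at $v$ are edge-disjoint and meet only in $v$. Join them in pairs to form barbells, leaving at most one pending.

Both properties are preserved. After $s$ is processed, the family is as required. ∎

In a 2-connected graph the leftover lollipop can be absorbed. To do this we reserve a barbell that can be rerouted to end in the leftover lollipop. The rerouting is similar to a Pósa rotation.

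**Lemma 3.3.** *Let $Q$ be 2-connected, and let $G$ be either $Q$ or $Q$ with one negative loop $h$ added. If $G$ contains a barbell, then it has a family of edge-disjoint barbells whose union meets every negative cycle and contains $h$, if $h$ is present.*

*Proof.* Choose a barbell and one of its negative cycles $N_0$. If $h$ is present, choose them with $N_0=h$; this is possible because $Q$ is connected and unbalanced. If $N_0$ meets every negative cycle, this barbell suffices.

Otherwise, choose a negative cycle $N$ disjoint from $N_0$ so that the component of $G-V(N)$ containing $N_0$ has as many vertices as possible. Let $W$ be the vertex set of that component. Let $A\subseteq V(N)$ be the set of vertices outside $W$ with a neighbour in $W$. Since $N$ is not a loop and $Q$ is 2-connected, $|A|\ge2$.

Every negative cycle of $G-W$ contains all of $A$, since otherwise it would be a better choice than $N$. Consequently,
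$$\text{every negative cycle avoiding } A \text{ lies in } G[W]. \tag{2}$$

Call a subset of $W$ *attached* if it has a neighbour in $A$. We call a vertex set connected or unbalanced if the subgraph it induces is. Call $Y\subseteq W$ *feasible* if

* $Y$ is connected, unbalanced and attached, and
* $W\setminus Y$ is either empty, or connected and attached.

The set $W$ is feasible. Choose a minimal feasible set $Y$, and put $S=W\setminus Y$.

**Claim.** *Some vertex of $Y$ lies on every negative cycle of $G[Y]$.*

Suppose not. Then $G[Y]-v$ has an unbalanced component for every $v\in Y$.

First let $S=\emptyset$. Choose $v\in W$ with a neighbour in $A$, and let $Y_1$ be the vertex set of an unbalanced component of $G[W]-v$. As $v$ is not a cut vertex of $Q$, the set $Y_1$ is attached. The set $W\setminus Y_1$ is connected and contains $v$. So $Y_1$ is feasible, contradicting minimality.

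Now let $S\ne\emptyset$. Consider the pairs $(v,Y_1)$ in which $v\in Y$ has a neighbour in $S$ and $Y_1$ is the vertex set of an unbalanced component of $G[Y]-v$. Such pairs exist because $W$ is connected. For each pair, $Y\setminus Y_1$ is connected, and so $W\setminus Y_1$ is connected and attached. By the minimality of $Y$, the set $Y_1$ is not attached. Hence $Y\setminus Y_1$ is attached.

Choose a pair with $|Y_1|$ minimum. Since $v$ is not a cut vertex and $Y_1$ is not attached, some $v'\in Y_1$ has a neighbour in $S$. Take a pair $(v',Y_2)$. The connected attached set $Y\setminus Y_1$ lies in one component of $G[Y]-v'$. That component is not $Y_2$, because $Y_2$ is not attached. Thus $Y_2\subseteq Y_1\setminus\{v'\}$, a contradiction. This proves the claim.

Next choose distinct $x,y\in A$, consecutive in the cyclic order of $A$ along $N$, such that $x$ has a neighbour in $Y$ and, if $S\neq\emptyset$, $y$ has a neighbour $s\in S$. This is possible. If every vertex of $A$ has a neighbour in $Y$, choose $y$ first and let $x$ be next to it. Otherwise choose $x$ with a neighbour in $Y$, followed by $y$ without one. Let $R$ be an $x$–$y$ path in $N$ containing all of $A$.

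Choose a lollipop $L$ at $x$ whose cycle, and all of whose vertices other than $x$, lie in $G[Y]$. If $h$ lies in $G[Y]$, use $h$ as its cycle. By the claim, $U_0=Y\setminus V(L)$ induces a balanced graph.

If $S=\emptyset$, the barbell $N\cup L$ suffices, by (2). Otherwise apply Lemma 3.2 to $G[U_0\cup S]$ with root $s$, prescribing $h$ if it lies in $G[S]$. The resulting family is vertex-disjoint from $N\cup L$. Complete it as follows.

* If it has no leftover lollipop, add the barbell $N\cup L$.
* If it has a leftover lollipop $L'$ at $s$, replace $L'$ by the barbell formed by $L$, $R$, an edge $ys$, and $L'$.

In both cases we obtain edge-disjoint barbells. Their union contains $A$, $V(L)$, and $h$ if it is present. It also meets every negative cycle of $G[W\setminus V(L)]$. By (2), it meets every negative cycle of $G$. ∎

Graphs without barbells are handled by Theorem 2.2 and the following observation.

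**Lemma 3.4.** *In a connected signed graph with no barbell, every even subgraph with an even number of negative edges decomposes into positive cycles.*

*Proof.* Remove the edges of positive cycles from the subgraph for as long as possible. If any edges remain, they decompose into an even number of negative cycles. Two of these cycles share at least two vertices, since the graph is connected and has no barbell. Their union therefore contains a theta subgraph. One of the three cycles of a theta is positive, a contradiction. ∎

**Lemma 3.5.** *Let $Q$ be a negative loop or an unbalanced 2-connected signed graph. Let $h$ be a new negative loop at $r\in V(Q)$, and suppose that $Q+h$ is flow-admissible. Then $Q+h$ has a good pair with $h\in E(\mathcal D)$, and also one with $h\notin E(\mathcal D)$.*

*Proof.* The first pair comes from Lemmas 3.3 and 3.1, except when $Q$ is a loop. In that case $Q+h$ is itself a barbell.

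For the second pair, suppose first that $Q$ contains a barbell. Apply Lemma 3.3 to $Q$, and then Lemma 3.1 to $Q+h$. The resulting family does not use $h$.

Now suppose that $Q$ has no barbell. Take three disjoint copies of $Q$ and join the three copies of $r$ to a new vertex by positive edges. This graph is flow-admissible. Indeed, restrict a nowhere-zero integer flow of $Q+h$ to $Q$, use its multiples by $1,1,-2$ on the three copies, and extend to the three bridges.

Take $f_2,f_3$ from Theorem 2.2. On the three bridges $f_2$ vanishes, so $f_3$ does not. Since a sum of three odd numbers is odd, some copy of $Q$ contains an even number of negative edges of $\operatorname{supp}f_2$. By Lemma 3.4, the part of $\operatorname{supp}f_2$ in that copy decomposes into a family $\mathcal D$ of positive cycles. The restriction of $f_3$ to that copy has boundary nonzero exactly at $r$. It therefore extends to a flow of $Q+h$ that is nonzero on $h$. ∎

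**Proof of Theorem B.** We use induction on the number of edges, and may assume that $G$ is connected and has an edge.

Suppose that $G$ is a single block. If it contains a barbell, use Lemmas 3.3 and 3.1. If not, use Theorem 2.2 and Lemma 3.4.

Otherwise write $G=H\cup Q$, where $Q$ is an end block, $H$ is the union of the other blocks, and $V(H)\cap V(Q)=\{r\}$. If $H$ or $Q$ is balanced, then by (F1) a nowhere-zero flow of $G$ restricts to flows of both. In that case we apply induction to each.

So assume that both are unbalanced. Add negative loops $k$ to $H$ and $h$ to $Q$, both at $r$. Twice a nowhere-zero integer flow of $G$ yields flows of $H+k$ and $Q+h$ that are nonzero on all old edges. Each new loop lies in a barbell. Hence both graphs are flow-admissible.

Apply Lemma 3.2 to $H$ with $U_0=\emptyset$ and $s=r$. If a lollipop is left over, add $k$ to it to form a barbell. The family is nonempty because $H$ is unbalanced. Lemma 3.1 now gives a good pair $(\mathcal D_H,f_H)$ of $H+k$. By Lemma 3.5, choose a good pair $(\mathcal D_Q,f_Q)$ of $Q+h$ such that $h\in E(\mathcal D_Q)$ if and only if $k\in E(\mathcal D_H)$.

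* If both loops are used, add multiples of the flows of the two circuits containing them so that $f_H(k)=f_Q(h)=0$. Then splice these two circuits.
* If neither is used, both flow values on the loops are nonzero. Negate $f_Q$ if necessary so that $f_H(k)a_k+f_Q(h)a_h=0$.

In either case the two families and the two flows combine to a good pair of $G$. ∎

## 4. Proof of Theorem C

We construct a random cover in which each edge has expected multiplicity at most $16/9$. One factor $4/3$ comes from lifting the $\mathbb Z_3$-flow to an integer flow. The other comes from turning the integer flow into signed circuits. Half-edges are allowed in all lemmas of this section.

Let $\xi$ denote a random variable equal to $1$ with probability $2/3$ and to $2$ with probability $1/3$. Thus $\mathbb E\,\xi=4/3$. For a multiset of signed circuits, $\mu(e)$ is the number of members containing $e$.

### 4.1 Unit graphs

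A *unit graph* is an oriented signed graph with $\sum_e a_e=0$ over $\mathbb Z$. Equivalently, each vertex has equally many edge ends of each sign. We ignore isolated vertices. A nonempty unit graph is *minimal* if no proper nonempty subset of its edges forms a unit graph. Every unit graph decomposes into minimal ones.

A *pairing* matches, at every vertex, the ends of sign $+1$ with the ends of sign $-1$. Following the pairs partitions the edges into trails. Each trail is either closed, or begins and ends with a half-edge, and each is a unit graph. A pair used by a trail is a *passage* of the trail through that vertex.

The next lemma is a form of the known structure of indecomposable flows, due to Chen, Wang and Zaslavsky [2]. We include a proof.

**Lemma 4.1.** *A minimal unit graph $J$ is a single trail, and all its vertices have degree $2$ or $4$. If $v$ has degree $4$, then $J$ is the union of edge-disjoint subgraphs $J_1,J_2$ that meet only in $v$. For each of them, $\sum_{e\in E(J_j)}a_e$ equals $\pm2$ at $v$ and zero elsewhere.*

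*Proof.* By minimality, any pairing gives a single trail. Consider a portion of it between two distinct passages through the same vertex. Then
$$\text{the first and last edge ends of the portion have the same sign,} \tag{3}$$
since otherwise the portion would be a proper unit subgraph.

Suppose there were three passages through one vertex. The two successive portions between them would have end signs $(\varepsilon,\varepsilon)$ and $(-\varepsilon,-\varepsilon)$. Their concatenation would violate (3). So all degrees are $2$ or $4$.

Let $J_1$ be a portion between the two passages through $v$, and let $J_2$ consist of the other edges. The statement about the sums follows from (3).

Suppose that $J_1$ and $J_2$ share a vertex $u\ne v$. Reading the trail in a suitable direction, we find passages in the order $u,v,u,v$. Let $P_1,P_2,P_3$ be the three portions between them. Applying (3) to $P_1P_2$ shows that $P_1$ and $P_3$ start at $u$ with opposite signs. Applying it to $P_2P_3$ shows that they finish at $v$ with opposite signs. Thus $P_1\cup P_3$ is a proper unit subgraph, a contradiction. ∎

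Call a $\mathbb Z_3$-flow *perfect* if it is a sum, possibly empty, of flows whose supports are pairwise edge-disjoint signed circuits.

Covers of tree-like unions of cycles appear in [9], and I recall the ratio $4/3$ from the work of Máčajová, Škoviera and others on signed Eulerian graphs. We need the following version, which also keeps track of flow values.

**Lemma 4.2.** *Every unit graph $J$ has a map $\chi:E(J)\to\mathbb Z_3$ such that $\chi-i$ is a perfect flow for each constant $i\in\mathbb Z_3$.*

*Proof.* We use induction on $|E(J)|$, and may assume that $J$ is minimal.

Suppose that, for some vertex $v$ of degree $4$, both subgraphs $J_1,J_2$ of Lemma 4.1 have at least two edges. Add a negative loop $\ell_j$ at $v$, oriented so that $J_j+\ell_j$ is a unit graph. Then $a_{\ell_1}=-a_{\ell_2}$. Take maps $\chi_1,\chi_2$ by induction, and add a constant to $\chi_2$ so that $\chi_1(\ell_1)=\chi_2(\ell_2)$. Let $\chi$ agree with $\chi_j$ on $J_j$.

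For each $i$, take the circuits of $\chi_1-i$ and of $\chi_2-i$. Either neither loop is used, or both are. In the latter case, splice the two circuits containing them. The restriction of $\chi-i$ to the splice is a flow, since the contributions of the two loops cancel. Hence $\chi-i$ is perfect.

In the remaining case, each vertex of degree $4$ carries a negative loop. Deleting one such loop at each of these vertices leaves a graph $T$. This is either a cycle or a path, possibly trivial, with a half-edge at each end. If $T$ is a cycle and at most one loop was deleted, then $J$ is a signed circuit and $\chi=0$ works.

Otherwise the vertices of degree $4$ cut $T$ into segments. Colour the segments by elements of $\mathbb Z_3$ so that the two segments at each such vertex get different colours. Give the loop at that vertex the third colour. This defines $\chi$.

At a vertex of degree $4$, the two edge ends of $T$ have the same sign $\varepsilon$, and the loop has coefficient $-2\varepsilon\equiv\varepsilon \pmod 3$. Since $0+1+2=0$ in $\mathbb Z_3$, each $\chi-i$ is a flow. At each such vertex, exactly one of the two segments and the loop is absent from its support. So each component of the support is either the whole cycle $T$, which is then positive by (F2), or a path with a negative loop or half-edge at each end. All components are signed circuits, and so $\chi-i$ is perfect. ∎

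**Lemma 4.3.** *Let $K'$ be obtained from an oriented signed graph $K$ by replacing each edge by one or two identically oriented copies. Let $J$ be a unit subgraph of $K'$, and let $n_J(e)$ be the number of copies of $e$ in $J$. There is a random multiset of signed circuits of $K$ such that, for every edge $e$:*

1. *if $n_J(e)\ge1$, then $e$ is always covered;*
2. *$\mathbb E\,\mu(e)\le\frac43n_J(e)$;*
3. *if $n_J(e)=1$, then $\mu(e)$ is distributed as $\xi$.*

*Proof.* Take $\chi$ from Lemma 4.2, and let $\mathcal D_i$ be a family of circuits witnessing that $\chi-i$ is perfect. Each edge of $J$ is covered by exactly two of $\mathcal D_0,\mathcal D_1,\mathcal D_2$, once in each.

Two copies $e',e''$ of one edge $e$ already contain a signed circuit. So a signed circuit containing both has no other edge. Discard all circuits of this form. Each remaining circuit projects to a signed circuit of $K$.

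Every edge $e$ with $n_J(e)\ge1$ is still covered by at least two of the three projected families. This is clear if no circuit $\{e',e''\}$ was discarded. Suppose one was discarded from $\mathcal D_i$. The restriction of $\chi-i$ to it is a flow, so
$$\chi(e')-i=-(\chi(e'')-i)\ne0.$$
Thus $i,\chi(e'),\chi(e'')$ are distinct. Each of the other two families contains exactly one copy of $e$, and so still covers $e$.

Now delete one of the three families uniformly at random, and keep the other two. All three assertions follow. ∎

### 4.2 Random integer lifts

Xu and Zhang [15] proved that a bridgeless signed graph with a nowhere-zero $\mathbb Z_3$-flow has a nowhere-zero integer 3-flow. The next lemma is an averaged version of this. Its proof is the usual argument that the constant vector $1/3$ lies in the perfect matching polytope of a bridgeless cubic graph.

**Lemma 4.4.** *Suppose that $K$ has a nowhere-zero $\mathbb Z_3$-flow and $|\delta(S)|\ne1$ for every $S\subseteq V(K)$. Then there is a random integer flow $\varphi$ such that $|\varphi(e)|$ is distributed as $\xi$ for every edge $e$.*

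*Proof.* Orient $K$ so that the $\mathbb Z_3$-flow is identically $1$. Then $b=\frac13\sum_ea_e$ is integral, and for every $S$,
$$\sum_{v\in S}b_v\equiv3\sum_{v\in S}b_v\equiv|\delta(S)|\pmod2.$$

We check (1) for the constant vector $1/3$. If $|\delta(S)|\ge3$, it holds because each term is at least $1/3$. Otherwise $|\delta(S)|\in\{0,2\}$, so $|F|$ must be odd. Then $|\delta(S)|=2$ and $|F|=1$, and the left side of (1) is $\frac13+\frac23=1$.

By Theorem 2.3 there is a random $x\in\{0,1\}^{E(K)}$ with $\sum_ex_ea_e=b$ and $\Pr(x_e=1)=1/3$ for every $e$. Put $\varphi(e)=1-3x_e$. ∎

Let $\xi_0,\xi_1,\xi_2$ be independent copies of $\xi$, and define
$$\eta=\sum_{j=1}^{\xi_0}\xi_j,\qquad\text{so that}\qquad \mathbb E\,\eta=\tfrac{16}{9}.$$
The exact distribution in the next lemma will let us join covers across bridges.

**Lemma 4.5.** *Let $K$ be connected and satisfy the hypotheses of Lemma 4.4. Then $K$ has a random signed circuit cover with $\mathbb E\,\mu(e)\le16/9$ for every edge $e$. Moreover, $\mu(e)$ is distributed as $\eta$ whenever $e$ is a half-edge or a negative loop.*

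*Proof.* Sample $\varphi$ from Lemma 4.4. Reverse the edges on which it is negative, and replace each edge $e$ by $|\varphi(e)|$ copies. This gives a connected unit graph $K'$.

We claim that $K'$ decomposes into unit subgraphs, none containing two copies of the same half-edge or of the same negative loop.

Suppose first that $K$ has half-edges. It has at least two, because $|\delta(V(K))|\ne1$. Call a trail *bad* if it is closed or if its two half-edges are copies of the same half-edge of $K$. Choose a pairing of $K'$ with the fewest bad trails.

Suppose that a bad trail $T$ exists. It does not contain all half-edges of $K'$, so by connectivity it shares a vertex with another trail $T'$. At this vertex, exchange partners between one pair of $T$ and one pair of $T'$. If either trail is closed, it is absorbed into the other. Otherwise we get two trails, each joining a half-edge of $T$ to a half-edge of $T'$. Neither is bad, because $T$ contained both copies of its half-edge. In both cases the number of bad trails decreases, a contradiction. So no trail is bad.

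Decompose each of these trails into minimal unit graphs. If $K$ has no half-edges, simply decompose $K'$ into minimal unit graphs. Two copies of a negative loop give four ends of the same sign at one vertex, which forces degree at least $8$ in a unit graph. By Lemma 4.1, they cannot lie in the same part. This proves the claim.

Apply Lemma 4.3 independently to each part, and take the union of the resulting multisets. It covers $K$, and
$$\mathbb E\,\mu(e)\le\tfrac43\,\mathbb E|\varphi(e)|=\tfrac{16}{9}.$$

If $e$ is a half-edge or a negative loop, its copies lie in different parts. Given $\varphi$, the variable $\mu(e)$ is therefore a sum of $|\varphi(e)|$ independent copies of $\xi$. Since $|\varphi(e)|$ is distributed as $\xi$, the variable $\mu(e)$ is distributed as $\eta$. ∎

**Proof of Theorem C.** We may assume that $K$ is connected. It suffices to find a random cover with $\mathbb E\,\mu(e)\le16/9$ for all $e$. If $K$ is bridgeless, Lemma 4.5 gives one.

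Otherwise, consider the components left after deleting all bridges. Let $Q_1,\dots,Q_k$ be those incident with exactly one bridge. They are the leaves of the tree of components, so $k\ge2$. Let $t_i$ be the end in $Q_i$ of its bridge. The edges outside $Q_1\cup\dots\cup Q_k$ form a connected graph $K_0$, which meets each $Q_i$ only in $t_i$.

Let $Q_i^*$ be $Q_i$ with a new **negative loop** $\ell_i$ at $t_i$. Let $K_0^*$ be $K_0$ with a new **half-edge** $h_i$ at each $t_i$. The restriction to $Q_i$ of a nowhere-zero $\mathbb Z_3$-flow of $K$ has boundary nonzero exactly at $t_i$. Hence $K_0^*$ and all the $Q_i^*$ have nowhere-zero $\mathbb Z_3$-flows.

Each $Q_i^*$ is bridgeless and has no half-edges, so it satisfies the cut condition of Lemma 4.4. The graph $K_0^*$ satisfies it too. Indeed, $|\delta(V(K_0^*))|=k\ge2$. If $S$ is a proper nonempty subset of $V(K_0)$, then some edge of $K_0$ leaves $S$. If only one does, it is a bridge of $K$. Then $S$ contains some $t_i$, and $\delta(S)$ also contains $h_i$.

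Apply Lemma 4.5 to all these graphs. The multiplicities of $h_i$ and $\ell_i$ have the same distribution, that of $\eta$. Sample the cover of $K_0^*$ first. Then, for each $i$, sample the cover of $Q_i^*$ conditioned on $\mu(\ell_i)$ being equal to the observed value of $\mu(h_i)$. Each cover retains its original marginal distribution.

For $i=1,\dots,k$ in turn, match the circuits containing $h_i$ bijectively with those containing $\ell_i$, and splice each matched pair. This removes $h_i$ and $\ell_i$ and changes no other multiplicity. We end with a random signed circuit cover of $K$ in which $\mathbb E\,\mu(e)\le16/9$ for every edge. ∎

## 5. Proof of Theorem A

Take a good pair $(\mathcal D,f)$ from Theorem B. For $C\in\mathcal D$, write $|C|=|E(C)|$.

Each edge of $C$ has value zero in exactly one of the flows $f$, $f+g_C$ and $f-g_C$. So one of these flows vanishes on at least $\lceil|C|/3\rceil$ edges of $C$. The members of $\mathcal D$ are edge-disjoint, so we can make this choice for all of them at once. No value outside $E(\mathcal D)$ changes.

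Let $K$ be the support of the resulting flow. It contains every edge outside $E(\mathcal D)$, and
$$|E(K)|\le m-\sum_{C\in\mathcal D}\lceil|C|/3\rceil.$$
Cover $K$ using Theorem C, and add the members of $\mathcal D$. This gives
$$\operatorname{scc}(G)\le\frac{16}{9}m+\sum_{C\in\mathcal D}\rho(C),\qquad\text{where}\quad\rho(C)=|C|-\frac{16}{9}\left\lceil\frac{|C|}{3}\right\rceil\le\frac{11}{27}|C|. \tag{4}$$
Since $\sum_{C\in\mathcal D}|C|\le m$, we obtain
$$\operatorname{scc}(G)\le\frac{16}{9}m+\frac{11}{27}m=\frac{59}{27}m.$$

Now let $G$ be simple and cubic. Then the members of $\mathcal D$ are vertex-disjoint. We claim that $\rho(C)\le\frac{11}{24}|V(C)|$ for each of them.

For a cycle, this follows from (4). For a barbell, $|V(C)|=|C|-1$ and $|C|\ge7$. If $|C|\ge9$, then $\frac{11}{27}|C|\le\frac{11}{24}(|C|-1)$. If $|C|$ is $7$ or $8$, then $\rho(C)$ is $5/3$ or $8/3$ respectively, and the claim again holds.

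Since $|V(G)|=2m/3$, inequality (4) gives
$$\operatorname{scc}(G)\le\frac{16}{9}m+\frac{11}{24}\cdot\frac{2m}{3}=\frac{25}{12}m.\qquad∎$$
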